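\documentclass[10pt]{article}
\usepackage[a4paper, total={6.5in, 9.6in}]{geometry}
\usepackage[parfill]{parskip}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\normalfont\bfseries\large\centering}{\S\,\thesection}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\S\,\thesubsection}{0.5em}{}[.]

\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
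\newcommand{\HH}{\mathrm{H}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Dm}{\mathbf{D}^{\mathbf{0}}}
\newcommand{\Dfl}{\mathbf{D}^{\mathrm{fl}}}
\newcommand{\VdB}{\mathrm{VdB}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{\huge Taut complexes on a flopped curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Shimpi has classified the complexes without negative self-extensions on an
    irreducible curve that contracts crepantly to a (compound) du Val
    singularity. We give a short proof of this theorem, in its full generality,
    which needs no classification of torsion pairs or t-structures. If the
    cohomological spread of such a complex is positive and cannot be lowered by
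    mutation, then it stays the same along an entire helix of tilting bundles.
    Serre vanishing and a depth estimate then identify the complex.

    The same argument recovers the classifications of bricks and of algebraic
    t-structures.
\end{abstract}

\medskip

Let \(\pi:X\to Z\) be a crepant contraction of an irreducible rational curve
\(C\) in a surface or a 3-fold. The spherical objects supported on \(C\) were
first classified in special geometries \cite{IU,KS}. Hara--Wemyss \cite{HaW}
found that in the null category \(\ker\mathbf{R}\pi_\ast\), the vanishing of
negative self-extensions already forces a complex to be a module up to mutation.
Shimpi \cite{ShiB} then determined what the same condition forces on an
arbitrary complex supported on \(C\). This note derives Shimpi's answer directly
from the definition of the mutation functors.

\subsection*{The classification} We work in the setting of \cite{ShiB}. The base
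\(Z=\Spec R\) is a complete local du Val or isolated compound du Val singularity
over \(\bbC\), the reduced closed fibre of the crepant partial resolution
\(\pi\) is \(C\cong\mathbb{P}^1\), and \(X\) may be singular. Write \(W\to Z\)
for the flop of \(X\), or for its wall-crossing analogue in dimension \(2\). The
two varieties are attached to a cycle of \(N\geq 1\) algebras by Van den Bergh's
equivalences, and adjacent algebras are joined by \emph{mutation
functors}:\footnote{Numbering the cycle in the opposite direction attaches \(W\)
to \(\Lambda_{N-1}\), as in the introduction of \cite{ShiB}. The theorems do not
depend on the numbering.}
\begin{equation}
    \label{eqn:functors}\tag{\(\ast\)}
    \Db X\xrightarrow{\;\VdB\;}\Db\Lambda_0,\qquad
    \Db W\xrightarrow{\;\VdB\;}\Db\Lambda_1,\qquad
    \Db\Lambda_j\;\underset{\Phi_j^-}{\overset{\Phi_j^+}{\rightleftarrows}}\;
    \Db\Lambda_{j+1}\quad(j\in\bbZ/N\bbZ).
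\end{equation}
By a \emph{mutation} of a complex \(x\) we mean its image under any composite of
shifts, functors in \eqref{eqn:functors}, and their inverses. The \emph{minimal
spread} of \(x\) is the least \(n\geq0\) such that some mutation of \(x\) is a
complex of \(\Lambda_j\)-modules with no cohomology outside degrees \([-n,0]\).

\begin{keytheorem}[{\cite[Theorem A]{ShiB}}; proved in \S\,\ref{subsec:points}]
    \label{thm:main}
    Let \(x\in\Db X\) be supported on \(C\), with \(\Hom^{<0}(x,x)=0\). Then
    some mutation of \(x\) is
    \begin{enumerate}[label=\textnormal{(c\arabic*)}]
        \item \label{c1} a module over one of the algebras \(\Lambda_j\), or
        \item \label{c2} a direct sum of shifted coherent sheaves on \(X\) or on
            \(W\), each with finite support, or
        \item \label{c3} a two-term complex on \(X\) or on \(W\) given by a
            class in \(\Ext^2(\cG,\cF)\), where \(\cF,\cG\) are coherent
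            sheaves, \(\cG\) has finite support, and \(\Hom(\cG,\cF)=0\).
    \end{enumerate}
    More precisely, if \(n\) is the minimal spread of \(x\), then \ref{c1} holds
    when \(n=0\), \ref{c3} when \(n=1\), and \ref{c2} when \(n\geq2\).
\end{keytheorem}

The original statement also allows an arbitrary coherent sheaf in \ref{c3}. That
alternative turns out not to be needed.

The proof in \cite{ShiB} lowers the spread of \(x\) by tilting in a torsion
pair, and identifies the new heart using the classification of all torsion pairs
of finite length \(\Lambda_0\)-modules \cite[Theorem A]{ShiA}. Further results of
\cite{ShiA} on covering relations and limits in this lattice keep the induction
going, and a second induction through a spectral sequence treats the complexes
at which it halts.

We use none of this. Take a mutation of \(x\) realising the minimal spread
\(n\geq1\). No simple module can be both a quotient of its top cohomology and a
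submodule of its bottom cohomology. Since there are only two simple modules,
this singles out a direction round the cycle \eqref{eqn:functors} along which we
can mutate forever, forwards and backwards, without moving the extreme degrees
(Lemma~\ref{lem:propagation}). The projective modules met on the way include
every line bundle on one of \(X\), \(W\) (Lemma~\ref{lem:linebundles}), so on
that variety the extreme degrees of hypercohomology are insensitive to twisting.
The top cohomology sheaf must then have finite support, and looking at two
stalks finishes the proof.

\subsection*{Bricks and hearts} A brick module that is not simple also has no
simple module as both a quotient and a submodule. The same argument therefore
recovers two more results of \cite{ShiB}, whose original proofs return to the
classification of torsion pairs.

\begin{keytheorem}[= \ref{cor:semibricks}, \ref{cor:hearts}]
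    Every brick supported on \(C\) has a mutation which is a simple
    \(\Lambda_j\)-module, or the skyscraper sheaf of a closed point of \(X\) or
    \(W\). Every bounded t-structure with finite length heart, on the category
    of complexes supported on \(C\), is carried by mutation to the standard
    t-structure of some \(\Lambda_j\).
\end{keytheorem}

\subsection*{What is borrowed} Minimising the spread over noncommutative hearts
is the strategy of Hara--Wemyss \cite{HaW}, and Bapat--Deopurkar--Licata
\cite{BDL} argue similarly with phases. Lemma~\ref{lem:edges} is standard, and
Lemma~\ref{lem:onestep} expresses the known fact that mutation functors are
simple tilts \cite[Proposition 4.3]{DW}. The closest precedent for
Lemma~\ref{lem:propagation} is \cite[Algorithm 1.1]{ShiA}, which traps a
non-algebraic heart between two infinite chains of simple tilts. For 3-folds,
the helix and Lemma~\ref{lem:linebundles} are due to Donovan--Wemyss \cite{DW};
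we include a short proof that also covers surfaces, and refer to Tomonaga
\cite{Tom} for a general study of tilting bundles in relative dimension one. The
use of depth to recognise sheaves with finite support comes from \cite{ShiB}.
Our contribution is to carry a minimal complex along the whole helix, so that
Serre vanishing can replace the study of limiting hearts, and to finish the
argument on stalks.

\section{A walk along the helix}

The letter \(Y\) stands for \(X\) or \(W\), and \(C\) for the reduced
exceptional curve of either. Write \(\Dm Y\subset\Db Y\) for the complexes
supported on \(C\), and \(\Dfl\Lambda_j\subset\Db\Lambda_j\) for those with
finite length cohomology. We use the following facts from the construction of
\eqref{eqn:functors}, and no others.

\begin{enumerate}[label=(F\arabic*)]
    \item \label{F1} The scheme \(Y\) is integral, and projective and birational
        over \(Z\). Degree on \(C\) identifies \(\Pic Y\) with \(\bbZ\), and
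        \(\OO_Y(1)\) is ample. We have \(\VdB=\RHom(\NN\oplus\OO_Y,-)\) for a
        vector bundle \(\NN\) of degree \(-1\) whose dual is globally generated.
    \item \label{F2} Each \(R\)-algebra \(\Lambda_j\) is finitely generated and
        torsion-free as an \(R\)-module. It has exactly two indecomposable
        projective modules \(p_j,q_j\), hence two simple modules. The functors
        \eqref{eqn:functors} are \(R\)-linear, so they identify the
        subcategories \(\Dm Y\) and \(\Dfl\Lambda_j\). The functor \(\VdB\)
        sends \((\NN,\OO_Y)\) to \((p_0,q_0)\) if \(Y=X\), and to \((q_1,p_1)\)
        if \(Y=W\).
    \item \label{F3} Each mutation functor is induced by a tilting module that
        exchanges one projective. That is, there are exact sequences
        \[
            0\to p_j\to q_j^{\oplus a}\to p_j'\to0,\qquad
            0\to q_{j+1}\to p_{j+1}^{\oplus b}\to q_{j+1}'\to0
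        \]
        such that \(\Phi_j^+\) sends \((q_j,p_j')\) to \((p_{j+1},q_{j+1})\),
        and \(\Phi_j^-\) sends \((p_{j+1},q_{j+1}')\) to \((q_j,p_j)\).
\end{enumerate}

For \ref{F1} see \cite[\S\S\,3.4--3.5]{VdB}. In dimension \(3\) one has
\(\Lambda_j=\End_R(V_{j-1}\oplus V_j)\) for reflexive modules \(V_j\), the
projectives \(p_j,q_j\) correspond to \(V_{j-1},V_j\), and \ref{F3} comes from
the exchange sequences; see \cite[\S\S\,2.3, 3.2, 3.3]{DW} and
\cite[\S\,2]{HiW}. In dimension \(2\) the \(\Lambda_j\) are contracted affine
preprojective algebras, and \ref{F3} describes their simple wall-crossings; see
\cite[Part 2]{IW} and the introduction of \cite{ShiA}.

Now unroll the cycle. On either variety put \(F_0=\VdB\), and define
equivalences \(F_i\) for all \(i\in\bbZ\) by requiring \(F_{i+1}=\Phi_i^+F_i\) on
\(X\), and \(F_{i+1}=\Phi_{-i}^-F_i\) on \(W\). The \emph{helix} of \(Y\) is the
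sequence of objects \(P_i\in\Db Y\) given by \(P_i=F_i^{-1}(q_i)\) on \(X\), and
by \(P_i=F_i^{-1}(p_{1-i})\) on \(W\). Then \ref{F2} and \ref{F3} read as
follows.

\begin{enumerate}[label=(H\arabic*)]
    \item \label{H1} The objects \(F_iP_{i-1}\) and \(F_iP_i\) are the two
        indecomposable projectives, and \((P_{-1},P_0)=(\NN,\OO_Y)\).
    \item \label{H2} There are exact triangles
        \(P_{i-1}\to P_i^{\oplus a_i}\to P_{i+1}\to P_{i-1}[1]\).
    \item \label{H3} Both orderings of the projectives of each \(\Lambda_j\)
        occur as some \((F_iP_{i-1},F_iP_i)\), one on \(X\) and the other on
        \(W\).
\end{enumerate}

By \ref{H1}, adjacent members of a helix have no extensions in either direction.
So every map \(P_{i-1}\to P_i\) factors through the first arrow of \ref{H2}, and
every map \(P_i\to P_{i+1}\) factors through the second.

\subsection{Both neighbours or neither} Fix an integer \(n\geq0\).

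\begin{notation}
    A complex \emph{lies in} \([-n,0]\) if its cohomology vanishes in all other
    degrees, and \emph{spans} \([-n,0]\) if in addition its cohomology in degrees
    \(-n\) and \(0\) is non-zero. A complex \(z\in\Dfl\Lambda_j\) is \emph{taut}
    if it spans \([-n,0]\) and no simple module is both a quotient of
    \(\HH^0(z)\) and a submodule of \(\HH^{-n}(z)\).
\end{notation}

\begin{lemma}
    \label{lem:onestep}
    Let \(y\in\Dm Y\) be such that \(F_iy\) lies in \([-n,0]\). Put
    \(T=\HH^0(F_iy)\) and \(B=\HH^{-n}(F_iy)\), and let \(s,t\) be the simple
    quotients of \(p=F_iP_{i-1}\) and \(q=F_iP_i\) respectively.
    \begin{enumerate}[label=\textnormal{(\roman*)}]
        \item The complex \(F_{i+1}y\) lies in \([-n,0]\) if and only if \(s\)
            is not a quotient of \(T\).
        \item The complex \(F_{i-1}y\) lies in \([-n,0]\) if and only if \(t\)
            is not a submodule of \(B\).
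    \end{enumerate}
\end{lemma}

\begin{proof}
    By \ref{H1}, a complex \(F_ky\) lies in \([-n,0]\) exactly when
    \(\RHom(P_{k-1},y)\) and \(\RHom(P_k,y)\) both do. The long exact sequences
    of \ref{H2} thus leave a single obstruction in each case, namely
    \begin{align*}
        \Hom^1(P_{i+1},y)
        &=\operatorname{coker}\big(\Hom(q^{\oplus a_i},T)\to\Hom(p,T)\big),\\
        \Hom^{-n-1}(P_{i-2},y)
        &=\ker\big(\Hom(q,B)\to\Hom(p^{\oplus a_{i-1}},B)\big).
    \end{align*}
    (i) If \(s\) is not a quotient of \(T\), then the projective cover of \(T\)
    is a sum of copies of \(q\). Any map \(p\to T\) lifts to this cover, so it
    factors through \(p\to q^{\oplus a_i}\), and the cokernel vanishes. If \(s\)
    is a quotient of \(T\), then a lift of \(p\twoheadrightarrow s\) to \(T\)
    has no such factorisation, because \(\Hom(q,s)=0\).

    (ii) A map \(f:q\to B\) in the kernel kills every map \(p\to q\), since
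    these all factor through \(p^{\oplus a_{i-1}}\to q\). As \(p\) is
    projective, \(\Hom(p,\operatorname{im}f)=0\), so every composition factor of
    \(\operatorname{im}f\) is \(t\). Hence \(f\neq0\) implies that \(t\) embeds
    in \(B\). Conversely if \(t\) embeds in \(B\), then
    \(q\twoheadrightarrow t\hookrightarrow B\) is a non-zero element of the
    kernel.
\end{proof}

The next lemma is the key step.

\begin{lemma}
    \label{lem:propagation}
    Let \(y\in\Dm Y\), and let \(I\) be the set of \(i\in\bbZ\) for which
    \(F_iy\) lies in \([-n,0]\). Suppose that \(I\) contains two consecutive
    integers, and that \(F_iy\) is taut for each \(i\in I\). Then
    \(\RHom(P_i,y)\) spans \([-n,0]\) for every \(i\in\bbZ\).
\end{lemma}

\begin{proof}
    Take \(i\in I\), with notation as in Lemma~\ref{lem:onestep}. The simple
    quotients of \(T\) and the simple submodules of \(B\) form two non-empty
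    disjoint subsets of \(\{s,t\}\). So either these are \(\{t\}\) and \(\{s\}\)
    respectively, in which case both \(i+1\) and \(i-1\) are in \(I\), or they
    are \(\{s\}\) and \(\{t\}\), in which case neither is.

    Starting from two consecutive elements of \(I\), we find that \(I=\bbZ\) and
    that the first case always holds. In that case the groups
    \(\Hom(P_i,y)=\Hom(q,T)\) and \(\Hom^{-n}(P_{i-1},y)=\Hom(p,B)\) are
    non-zero. As \(i\) is arbitrary, the claim follows.
\end{proof}

\subsection{From modules to sheaves} A first application of
Lemma~\ref{lem:propagation}, to skyscraper sheaves, shows what the helix
contains.

\begin{lemma}
    \label{lem:linebundles}
    Every \(P_i\) is a vector bundle, and every line bundle \(\OO_Y(k)\) is
    among them.
\end{lemma}

\begin{proof}
    By \ref{F2} the \(R\)-modules \(\End(P_i)\) are non-zero and torsion-free.
    Their ranks are bounded, since there are only \(N\) algebras. Tensoring
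    \(\End(P_i)\) with the fraction field of \(R\) gives the endomorphisms of the
    generic stalk of \(P_i\), so \(P_i\) is supported on all of \(Y\).

    Every map \(\NN\to\OO_Y\) factors through \(\NN\to\OO_Y^{\oplus a_0}\).
    Hence the dual map \(\OO_Y^{\oplus a_0}\to\NN^\vee\) is surjective on global
    sections, and therefore surjective. So \(P_1\) is a vector bundle, as are
    \(P_{-1}\) and \(P_0\).

    Let \(c\in Y\) be a closed point (it necessarily lies on \(C\)). We apply
    Lemma~\ref{lem:propagation} to \(y=\OO_c\) with \(n=0\), having just seen
    that \(0,1\in I\). For \(i\in I\), the module \(F_i\OO_c\) has both simple
    modules as composition factors, because \(c\) is in the supports of
    \(P_{i-1}\) and \(P_i\). A simple quotient that was also a submodule would
    thus give a non-zero non-invertible element of \(\End(\OO_c)=\bbC\). Hence
    \(F_i\OO_c\) is taut. The lemma shows that each \(\RHom(P_i,\OO_c)\) is
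    concentrated in degree \(0\), and therefore so is the minimal free
    resolution of the stalk of \(P_i\) at \(c\). Thus \(P_i\) is a vector bundle.

    Let \(r_i\geq1\) be its rank and \(d_i\) its degree on \(C\). The \(r_i\)
    are bounded, since \(\End(P_i)\) has rank \(r_i^2\). By \ref{H2} the integer
    \(r_{i-1}d_i-r_id_{i-1}\) does not depend on \(i\), and it equals \(1\) for
    \(i=0\). So the slopes \(d_i/r_i\) increase in steps \(1/(r_{i-1}r_i)\) that
    are bounded away from zero. Given \(k\in\bbZ\) we can therefore choose \(i\)
    with \(d_{i-1}/r_{i-1}<k\leq d_i/r_i\), and write
    \[
        1=r_i\,(kr_{i-1}-d_{i-1})+r_{i-1}\,(d_i-kr_i).
    \]
    The first bracket is a positive integer and the second is non-negative. This
    forces \(r_i=1\) and \(d_i=k\), that is, \(P_i\cong\OO_Y(k)\).
\end{proof}

Sheaves supported on \(C\) have no cohomology above degree \(1\). So for any
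bounded below complex \(e\) whose cohomology sheaves \(\cH^m(e)\) are supported
on \(C\), there are exact sequences
\begin{equation}
    \label{eqn:hyper}\tag{\(\dagger\)}
    0\to\HH^1\big(Y,\cH^{m-1}(e)\big)\to\HH^m(Y,e)\to
    \HH^0\big(Y,\cH^m(e)\big)\to0.
\end{equation}

\begin{proposition}
    \label{prop:geometric}
    Suppose \(x\in\Dm X\) has a mutation which is a complex of modules lying in
    \([-n,0]\), and that every such mutation is taut. Then \(x\) has a mutation
    \(y\in\Dm Y\), for \(Y=X\) or \(Y=W\), such that \(y\) spans \([-n,0]\) and
    \(\cH^0(y)\) has finite support.
\end{proposition}

\begin{proof}
    Let \(z\in\Dfl\Lambda_j\) be a mutation as in the hypothesis. Since \(z\) is
    taut, one of the simple modules, say \(s\), is not a quotient of
    \(\HH^0(z)\). By \ref{H3} we can choose \(Y\) and \(i\) so that
    \(F_iP_{i-1}\) is the projective cover of \(s\). Put \(y=F_i^{-1}z\). Both
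    \(F_iy\) and \(F_{i+1}y\) lie in \([-n,0]\), the latter by
    Lemma~\ref{lem:onestep}(i). Lemmas~\ref{lem:propagation}
    and~\ref{lem:linebundles} now show that
    \[
        \mathbf{R}\Gamma\big(Y,y(k)\big)\ \text{ spans }\ [-n,0]
        \ \text{ for every }k\in\bbZ.
    \]
    For \(k\gg0\), Serre's theorems and \eqref{eqn:hyper} show that
    \(\HH^m(Y,y(k))\neq0\) exactly when \(\cH^m(y)\neq0\). So \(y\) spans
    \([-n,0]\). Taking \(m=1\) in \eqref{eqn:hyper} gives
    \(\HH^1(Y,\cH^0(y)(k))=0\) for all \(k\), so the Hilbert polynomial of
    \(\cH^0(y)\) is non-negative on all of \(\bbZ\). Its degree is
    \(\dim\Supp\cH^0(y)\leq1\), and must therefore be \(0\).
\end{proof}

\subsection{Two stalks suffice}\label{subsec:points} It remains to bring in the
hypothesis on negative self-extensions. We need two standard facts.

\begin{lemma}
    \label{lem:edges}
    Let \(z\) be an object of the derived category of an Abelian category, lying
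    in \([-n,0]\), and put \(T=\HH^0(z)\) and \(B=\HH^{-n}(z)\). Composing with
    the truncation maps \(z\to T\) and \(B[n]\to z\) gives an isomorphism and an
    injection
    \[
        \Hom(T,B)\cong\Hom^{-n}(z,z),\qquad
        \Ext^1(T,B)\hookrightarrow\Hom^{1-n}(z,z).
    \]
\end{lemma}

\begin{proof}
    In the truncation triangles \(z'\to z\to T\) and \(B\to z[-n]\to z''\), the
    complex \(z'\) sits in degrees \(\leq-1\) and \(z''\) in degrees \(\geq1\).
    Hence \(\Hom^{\leq0}(z',B)=\Hom^{\leq0}(z,z'')=0\). By the long exact
    sequences, both arrows in
    \(\Hom^m(T,B)\to\Hom^m(z,B)\to\Hom^m(z,z[-n])\) are bijective for \(m=0\)
    and injective for \(m=1\).
\end{proof}

The second fact concerns non-zero finitely generated modules \(T,B\) over a
Noetherian local ring:
\begin{equation}
    \label{eqn:rees}\tag{\(\ddagger\)}
    \text{if \(T\) has finite length and \(\dim B\leq1\), then }
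    \Hom(T,B)\neq0\ \text{ or }\ \Ext^1(T,B)\neq0.
\end{equation}
Indeed if both groups vanished, Rees' theorem \cite[Theorem 16.6]{Mat} would give
a \(B\)-regular sequence of length \(2\) in the maximal ideal, which
\(\dim B\leq1\) forbids.

\begin{lemma}
    \label{lem:stalks}
    Let \(y\in\Dm Y\) satisfy \(\Hom^{<0}(y,y)=0\), and let \(c\) be a closed
    point in its support. Let \(T\) and \(B\) be the highest and lowest non-zero
    cohomology modules of the stalk \(y_c\), and let \(w\geq0\) be the
    difference of their degrees.
    \begin{enumerate}[label=\textnormal{(\roman*)}]
        \item If \(T\) has finite length, then \(w\leq1\).
        \item If \(B\) has finite length, then \(w=0\).
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let \(m<0\). By \eqref{eqn:hyper} for \(e=\mathbf{R}\mathcal{H}om(y,y)\),
    the coherent sheaf \(\mathcal{E}xt^m(y,y)\) has no non-zero global sections,
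    and so no non-zero subsheaf supported at \(c\). In other words, its stalk
    \(\Hom^m(y_c,y_c)\) contains no non-zero \(\OO_{Y,c}\)-submodule of finite
    length. On the other hand, Lemma~\ref{lem:edges} embeds \(\Hom(T,B)\) in
    \(\Hom^{-w}(y_c,y_c)\), and \(\Ext^1(T,B)\) in \(\Hom^{1-w}(y_c,y_c)\).

    In case (i) both modules have finite length and one is non-zero by
    \eqref{eqn:rees}, so \(1-w\geq0\). In case (ii) the module \(\Hom(T,B)\) has
    finite length and contains a non-zero map
    \(T\twoheadrightarrow\bbC\hookrightarrow B\), so \(-w\geq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let \(n\) be the minimal spread of \(x\). If \(n=0\) then \ref{c1} holds, so
    assume \(n\geq1\). Any mutation \(z\in\Dfl\Lambda_j\) of \(x\) that lies in
    \([-n,0]\) spans this interval, by minimality. It is taut, because
    \(\Hom(\HH^0z,\HH^{-n}z)=\Hom^{-n}(z,z)=0\) by Lemma~\ref{lem:edges}. So
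    Proposition~\ref{prop:geometric} provides a mutation \(y\in\Dm Y\) lying in
    \([-n,0]\), such that \(\cF=\cH^{-n}(y)\) and \(\cG=\cH^0(y)\) are non-zero
    and \(\cG\) has finite support.

    If \(n=1\), then \(y\) is determined by the last map in the triangle
    \(\cF[1]\to y\to\cG\to\cF[2]\), and
    \(\Hom(\cG,\cF)=\Hom^{-1}(y,y)=0\). This is \ref{c3}.

    If \(n\geq2\), pick a point of \(\Supp\cG\). By Lemma~\ref{lem:stalks}(i)
    the sheaf \(\cF\) vanishes there, so it has finite support because \(C\) is
    irreducible. Now pick a point of \(\Supp\cF\). By Lemma~\ref{lem:stalks}(ii)
    all the other cohomology sheaves of \(y\) vanish there, so they too have
    finite support. Thus \(y\) is a direct sum of complexes supported at single
    points, and by Lemma~\ref{lem:stalks}(ii) each of these is a shifted sheaf.
    This is \ref{c2}.
\end{proof}

\section{Bricks, by the same road}

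Objects \(x_1,\dots,x_m\in\Dm X\) form a \emph{semibrick} if their sum has no
negative self-extensions, \(\End(x_a)=\bbC\) for each \(a\), and
\(\Hom(x_a,x_b)=0\) for \(a\neq b\). A \emph{brick} is a semibrick with one
element.

\begin{corollary}
    \label{cor:semibricks}
    The members of a finite semibrick can be simultaneously mutated either to
    simple \(\Lambda_j\)-modules, or to shifts of skyscraper sheaves at distinct
    closed points of \(X\) (or of \(W\)).
\end{corollary}

\begin{proof}
    Suppose the first alternative fails, and let \(n\) be the minimal spread of
    \(x=\bigoplus x_a\). We claim that \(x\) has a mutation \(y\in\Dm Y\) with
    finite support. For \(n\geq2\) this is Theorem~\ref{thm:main}.

    For \(n=1\), take \(y,\cF,\cG\) as in the proof of that theorem.
    Lemma~\ref{lem:edges} embeds \(\Ext^1(\cG,\cF)\) in \(\End(y)=\bbC^m\) as
    the composites \(y\to\cG\to\cF[1]\to y\). These square to zero, so they
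    vanish. Thus \(\Hom(\cG,\cF)=\Ext^1(\cG,\cF)=0\), and \eqref{eqn:rees} shows
    that \(\cF\) vanishes at the points of \(\Supp\cG\). Hence \(y\) has finite
    support.

    For \(n=0\), it suffices by Proposition~\ref{prop:geometric} to show that
    every module \(z=\bigoplus z_a\) which is a mutation of \(x\) is taut.
    Suppose a simple module \(s\) is a quotient of \(z_a\) and a submodule of
    \(z_b\). The composite \(z_a\to z_b\) is non-zero, so \(a=b\) and
    \(z_a\cong s\). Any other summand has no non-zero maps to or from \(s\). It
    therefore has the second simple module as both a quotient and a submodule,
    and is simple for the same reason. This is the alternative we excluded, so
    the claim holds.

    Each indecomposable summand of \(y\) is now supported at one point \(c\),
    and is a shifted sheaf by Lemma~\ref{lem:stalks}(ii). This sheaf is a brick
    with a non-zero endomorphism factoring through \(\OO_c\), so it is
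    \(\OO_c\). Finally, two shifts of the same skyscraper sheaf cannot belong to
    a semibrick.
\end{proof}

\begin{corollary}
    \label{cor:hearts}
    If the heart of a bounded t-structure on \(\Dm X\) has finite length, then
    it can be mutated to the category of finite length \(\Lambda_j\)-modules for
    some \(j\).
\end{corollary}

\begin{proof}
    The simple objects of the heart give a basis of the Grothendieck group of
    \(\Dm X\), so there are two of them. They form a semibrick by Schur's lemma,
    morphism spaces in \(\Dm X\) being finite dimensional. They also generate
    \(\Dm X\), which rules out the second alternative of
    Corollary~\ref{cor:semibricks}. So they mutate to the two simple
    \(\Lambda_j\)-modules, and the heart mutates to the extension closure of
    these.
\end{proof}

\begin{thebibliography}{HaW24}
\small

\bibitem[BDL23]{BDL}
A.~Bapat, A.~Deopurkar and A.~M.~Licata,
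\emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver
categories}, Math. Z. \textbf{303} (2023). arXiv:2108.09155.

\bibitem[DW25]{DW}
W.~Donovan and M.~Wemyss,
\emph{Stringy K\"ahler moduli, mutation and monodromy},
J. Differential Geom. \textbf{129} (2025). arXiv:1907.10891.

\bibitem[HaW24]{HaW}
W.~Hara and M.~Wemyss,
\emph{Spherical objects in dimensions two and three},
J. Eur. Math. Soc. (2024). arXiv:2205.11552.

\bibitem[HiW23]{HiW}
Y.~Hirano and M.~Wemyss,
\emph{Stability conditions for 3-fold flops},
Duke Math. J. \textbf{172} (2023). arXiv:1907.09742.

\bibitem[IU05]{IU}
A.~Ishii and H.~Uehara,
\emph{Autoequivalences of derived categories on the minimal resolutions of
\(A_n\)-singularities on surfaces},
J. Differential Geom. \textbf{71} (2005). arXiv:math/0409151.

\bibitem[IW]{IW}
O.~Iyama and M.~Wemyss,
\emph{Tits cone intersections and applications}, manuscript,
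\url{https://www.maths.gla.ac.uk/~mwemyss/MainFile_for_web.pdf}.

\bibitem[KS24]{KS}
A.~Keating and I.~Smith,
\emph{Symplectomorphisms and spherical objects in the conifold smoothing},
Compos. Math. \textbf{160} (2024). arXiv:2301.10525.

\bibitem[Mat86]{Mat}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.

\bibitem[Shi25a]{ShiA}
P.~Shimpi,
\emph{Torsion pairs and 3-fold flops}, 2025. arXiv:2502.05146.

\bibitem[Shi25b]{ShiB}
P.~Shimpi,
\emph{Simple complexes on a flopped curve}, 2025. arXiv:2508.06437.

\bibitem[Tom26]{Tom}
R.~Tomonaga,
\emph{Tilting bundles and modifying modules in relative dimension one}, 2026.
arXiv:2611.07987.

\bibitem[VdB04]{VdB}
M.~Van den Bergh,
\emph{Three-dimensional flops and noncommutative rings},
Duke Math. J. \textbf{122} (2004). arXiv:math/0207170.

\end{thebibliography}
\end{document}
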